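\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Oc}{\Omega_\textrm{c}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\Psc}{P_\textrm{sc}}
\newcommand{\PNA}{P_\textrm{NA}}

\begin{document}

\title{Opaque subwavelength walls for ultracold atoms from an exactly solvable dark-state barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the scattering of a three-level atom by a subwavelength dark-state barrier without making the adiabatic approximation and without treating spontaneous emission perturbatively. For slow atoms, transmission and photon scattering follow from one ratio of Gamma functions, valid on resonance and at blue detuning. The solution identifies settings at which the barrier becomes a wall with a Gaussian edge. Its transmission can be made exactly zero at a chosen energy, even when the excited state decays. Over a band of energies, the transmission is of third order, instead of first order, in the ratio of kinetic energy to barrier height. The wall is as narrow as the resonant barrier and scatters 29\% fewer photons. We prove that, at low energy and at the same width and field gradient, no other control profile or detuning can reduce the scattering by more than a further 5\%.
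\end{abstract}

\maketitle

\section{Subwavelength-width wall}

Box traps \cite{Gaunt} and weak links in atomic circuits \cite{Eckel} call for optical barriers that are sharper than diffraction normally allows. Dark states provide such barriers. Near a node of the control field, the dark state of a $\Lambda$ atom turns over within a short distance $w$. The resulting geometric potential \cite{Dum} is $E_w/(1+x^2/w^2)^2$, where $E_w=1/(2mw^2)$, $m$ is the atomic mass, and $\hbar=1$. These barriers were proposed by Jendrzejewski \textit{et al.} \cite{Jendrzejewski} and by \L\k{a}cki \textit{et al.} \cite{Lacki}, realized by Wang \textit{et al.} \cite{Wang}, and extended to traps, double barriers, and lattices with short periods or more levels \cite{Bienias,Ge,Tsui,Gvozdiovas21}.

For resonant light and an atom of energy $E\ll E_w$, Ref.~\cite{Jendrzejewski} obtained the following probabilities of transmission, photon scattering, and nonadiabatic loss:
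\begin{equation}\label{eq:old}
T\approx0.4\frac{E}{E_w},\quad
\Psc\sim\frac{\gamma\sqrt{EE_w}}{\Omega^2},\quad
\PNA\propto e^{-1.75\sqrt{\Omega/E_w}}.
\end{equation}
Here $\Omega$ is the probe Rabi frequency and $\gamma$ is the linewidth, which was assumed to be much smaller than $\Omega$. Because the height of this barrier is tied to its width, leakage can be reduced only by narrowing it. At fixed control intensity, the price is $\Psc\propto T^{-3/2}$.

Numerical band structures have since shown that the real part of the hopping in a dark-state lattice can pass through zero at blue detuning \cite{Wang,Gvozdiovas21}. Reference~\cite{Wang} attributed this to interference between tunneling through the dark and bright states, and related band narrowing occurs in two dimensions \cite{Gvozdiovas23,Burba}. To our knowledge, the position of this zero, its bandwidth, and its cost in scattered photons have not been derived. Moreover, as we will see, spontaneous emission removes the zero. In this paper, we solve the full three-level problem, use the solution to restore an exact zero, and show that the resulting wall is nearly optimal.

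We consider two ground states $\ket r$ and $\ket g$ and an excited state $\ket e$ on two-photon resonance. In the basis $\{\ket r,\ket g,\ket e\}$,
\begin{equation}\label{eq:H}
H=\frac{p^2}{2m}+\begin{pmatrix}0&0&\Oc^*(x)\\0&0&\Omega\\ \Oc(x)&\Omega&-\Delta-i\gamma/2\end{pmatrix},
\end{equation}
with blue detuning $\Delta\ge0$ and $\Oc(x)=\Omega\,(x/w+ib)$. The real parameter $b$ describes a uniform control component in quadrature, such as that produced by an imbalance between the two beams of a standing wave. Any two fields that are linear across the barrier can be brought to this form by a change of ground-state basis and of origin. The case studied in Ref.~\cite{Jendrzejewski} is $\Delta=b=0$.

We measure lengths in units of $w$ and define
\begin{equation}
k^2=\frac{E}{E_w},\quad
\mu=\frac{(\Delta+i\gamma/2)E_w}{\Omega^2},\quad
\eta=\frac{E_w^2}{\Omega^2}.
\end{equation}
With $u=\Omega\psi_e/E_w$, the Schr\"odinger equation is
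\begin{align}
\psi_g''+k^2\psi_g&=u,\label{eq:g}\\
\psi_r''+k^2\psi_r&=(x-ib)u,\label{eq:r}\\
\psi_g+(x+ib)\psi_r&=\mu u+\eta(u''+k^2u).\label{eq:e}
\end{align}
The adiabatic limit is $\mu=\eta=0$.

The idea behind the wall is simple. An atom that follows the dark state $\propto x\ket g-\ket r$ across the node changes the sign of its $\ket g$ amplitude, while an atom that ignores the light does not. The parameter $\mu$ sets the relative weight of these two paths, and at $\mu=1$ they cancel. Indeed, for $\mu=1$ and $k=b=\eta=0$, substitution shows that Eqs.~(\ref{eq:g})--(\ref{eq:e}) are solved by
\begin{equation}\label{eq:gauss}
u=\frac{e^{-x^2/2}}{\sqrt{2\pi}},\quad
\psi_r=\int_x^\infty u(y)\,dy,\quad
\psi_g=u-x\psi_r .
\end{equation}
On the left, $\psi_g\to-x$, as it would in front of a hard wall at the origin. On the right, all three components vanish like a Gaussian.

We show below that this cancellation can be made exact in the full model. Fix an energy $E_0=k_0^2E_w$ such that $\nu=k_0^2+\im\mu+\eta$ is sufficiently small. Then there are a detuning and a quadrature field, given to first order in $\nu$ by
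\begin{equation}\label{eq:settings}
\Delta\simeq\frac{\Omega^2}{E_w}\left(1+\frac{2E_0}{3E_w}\right)+\frac{E_w}{2},\quad
b\simeq\frac{\gamma E_w}{4\sqrt\pi\,\Omega^2},
\end{equation}
at which the transmission of atoms arriving from the left with energy $E_0$ is exactly zero. At these settings,
\begin{equation}\label{eq:new}
T=\frac{4}{9\pi}\frac{E(E-E_0)^2}{E_w^3},\quad
\Psc=\frac{1}{\sqrt\pi}\frac{\gamma\sqrt{EE_w}}{\Omega^2},
\end{equation}
with relative errors $O(k+\nu)$.

To confine all energies up to $E_\textrm{m}$, one chooses $E_0=3E_\textrm{m}/4$. To leading order, this gives
\begin{equation}\label{eq:band}
T\le\frac{1}{36\pi}\left(\frac{E_\textrm{m}}{E_w}\right)^3 .
\end{equation}
The scattering that must be accepted to reach a given $T$ over the whole band therefore grows as $T^{-1/2}$ instead of $T^{-3/2}$. At a single energy, it does not grow at all. The same barrier can also serve as a tunnel junction whose coupling is switched off or reversed by the detuning alone.

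\section{Exact solution and imperfections}

As in the theory of linear level crossings \cite{Akulin}, it is useful to work in momentum space, where $x=i\partial_p$. Let $f(p)=\int e^{-ipx}u\,dx$, let $-i\phi(p)$ be the transform of $\psi_r$, and put $\ve=p^2-k^2$. For $p\ne\pm k$, Eqs.~(\ref{eq:g})--(\ref{eq:e}) reduce without approximation to
\begin{equation}\label{eq:ode}
f'=bf+\ve\phi,\qquad
\phi'=-b\phi+\left(\frac1\ve+\mu-\eta\ve\right)f .
\end{equation}
For $\gamma>0$, let $(f_\pm,\phi_\pm)$ be the solutions that decay as $p\to\pm\infty$, continued through the upper half of the $p$ plane. We treat $\gamma=0$ as a limit. The Wronskian $D=f_+\phi_--f_-\phi_+$ does not depend on $p$. We show in Appendix~\ref{app:state} that, at every energy, the transmission amplitude for incidence from the left is
\begin{equation}\label{eq:t}
t=\frac{ika}{1+ika},\qquad a=-\frac{D}{\pi f_+(k)f_-(k)} .
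\end{equation}
From now on, $k$, $|b|$, and $\eta$ are small. All error terms are uniform for $\mu$ in a bounded part of the quadrant $\re\mu,\,\im\mu\ge0$.

We first solve Eq.~(\ref{eq:ode}) at $k=b=\eta=0$, where it reads $f''-2f'/p=(1+\mu p^2)f$. Setting $z=\sqrt\mu\,p^2$ and $f=e^{-z/2}v(z)$ gives Kummer's equation,
\begin{equation}
zv''-(\tfrac12+z)v'-\alpha v=0,\quad \alpha=\tfrac14(\mu^{-1/2}-1).
\end{equation}
The decaying solution is $v\propto U(\alpha,-\frac12,z)$, and its expansion at the origin is \cite{DLMF}
\begin{equation}
U=\frac{\Gamma(\frac32)}{\Gamma(\alpha+\frac32)}(1-2\alpha z)+\frac{\Gamma(-\frac32)}{\Gamma(\alpha)}z^{3/2}+O(z^2).
\end{equation}
We denote the resulting solution, normalized to $f_0(0)=1$, by $(f_0,\phi_0)$. It obeys
\begin{equation}\label{eq:f0}
\begin{split}
f_0&=1-\tfrac12p^2+\tfrac{\pi}{6}a_0p^3+O(p^4),\\
\phi_0&=-1/p+\tfrac\pi2a_0+O(p),
\end{split}
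\end{equation}
where
\begin{equation}\label{eq:a0}
a_0(\mu)=\frac{16}{\pi}\,\mu^{3/4}\,
\frac{\Gamma\big(\frac14\mu^{-1/2}+\frac54\big)}{\Gamma\big(\frac14\mu^{-1/2}-\frac14\big)} .
\end{equation}
At $\mu=0$, the solution is $f_0=(1+p)e^{-p}$ and $a_0=2/\pi$. Since $f_\pm(p)=f_0(\pm p)$, Eq.~(\ref{eq:f0}) gives $D=-\pi a_0$.

Restoring $k$ merges two singular points of Eq.~(\ref{eq:ode}) in the limit, and restoring $\eta$ opens a channel at large $p$, so neither step is automatically harmless. We control both in Appendices~\ref{app:param} and \ref{app:axis}. There we show that $D$ has Lipschitz-continuous first derivatives in $(k^2,b,\mu,\eta)$ and that $f_\pm(k)=1+O(k+|b|+\eta)$. Therefore,
\begin{equation}\label{eq:a}
a=a_0(\mu)+O(k+|b|+\eta).
\end{equation}
In Appendix~\ref{app:loss}, we find that the total probability of losing the atom from the transmitted and reflected waves is
\begin{equation}\label{eq:P}
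\begin{split}
P&=(\Psc+\PNA)\,[1+O(k+|b|+\eta)],\\
\Psc&=2k\,|\im a_0(\mu)| ,
\end{split}
\end{equation}
where $\PNA$ is the loss that remains as $\gamma\to0$.

These formulas contain the adiabatic theory. For $|\mu|\ll1$, Stirling's formula gives $a_0\simeq\frac2\pi(1-\frac54\mu)$, so that
\begin{equation}\label{eq:res}
T\simeq\frac{4}{\pi^2}\frac{E}{E_w},\qquad
\Psc\simeq\frac{5}{2\pi}\frac{\gamma\sqrt{EE_w}}{\Omega^2},
\end{equation}
in agreement with Refs.~\cite{Jendrzejewski,Lacki}. They also cover the regime $\gamma\gtrsim\Omega\gg E_w$, which was left open in Ref.~\cite{Jendrzejewski}. On resonance, Eq.~(\ref{eq:res}) requires only $\gamma\ll\Omega^2/E_w$. For $|\mu|\gg1$, Eq.~(\ref{eq:a0}) becomes $a_0\simeq-0.94\,\mu^{3/4}$, and the scattering grows as $\gamma^{3/4}$ as long as $k|a_0|\ll1$.

The only zero of $a_0$ in the quadrant comes from the pole of the denominator at $\mu=1$. Near it,
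\begin{equation}\label{eq:slope}
a_0\simeq(1-\mu)/\sqrt\pi ,
\end{equation}
so the tunneling amplitude changes sign. Equations~(\ref{eq:P}) and (\ref{eq:slope}) give $\Psc$ in Eq.~(\ref{eq:new}). They also show why detuning alone is not enough. Decay makes $\mu$ complex, and at $b=0$ it leaves a residual transmission $T\simeq\Psc^2/4$.

To remove this residue, we expand $D$ around the point $\mu=1$, $k=b=\eta=0$. There both decaying solutions equal $F=e^{-p^2/2}$, $\Phi=-F/p$. Any solution of Eq.~(\ref{eq:ode}) at nearby parameters satisfies
\begin{multline}
(F\phi-f\Phi)'=k^2\Phi\phi-b(F\phi+f\Phi)\\
+\left(\frac1\ve-\frac1{p^2}+\mu-1-\eta\ve\right)Ff .
\end{multline}
Let $C$ be a contour that passes above $\pm k$ and ends along the rays $p=\pm se^{-i\pi/10}$, $s\to\infty$, on which Appendix~\ref{app:param} provides uniform estimates. We integrate the identity for $f_-$ from the left end of $C$ to $p=i$, and for $f_+$ from $p=i$ to the right end. To first order, the sum of the two integrals is $D$:
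\begin{align}
D&\simeq\int_C dp\,e^{-p^2}\left(\frac{k^2}{p^2}+\frac{k^2}{p^4}+\mu-1-\eta p^2+\frac{2b}{p}\right)\nonumber\\
&=\sqrt\pi\left(\mu-1-\tfrac23k^2-\tfrac12\eta\right)-2\pi ib .\label{eq:D}
\end{align}
We used $\int_Cp^{-2n}e^{-p^2}dp=\Gamma(\frac12-n)$ and $\int_Cp^{-1}e^{-p^2}dp=-i\pi$. The remainder is of second order in $(k^2,b,\mu-1,\eta)$.

The real and imaginary parts of $D$ are thus controlled by the two real parameters $\re\mu$ and $b$, with a nonzero Jacobian. By the implicit function theorem, the exact equation $D=0$ at $k=k_0$ has a solution for all sufficiently small $\nu$, namely
\begin{equation}
\re\mu=1+\tfrac23k_0^2+\tfrac12\eta+O(\nu^2),\quad
b=\frac{\im\mu}{2\sqrt\pi}+O(\nu^2).
\end{equation}
This is Eq.~(\ref{eq:settings}), and Eq.~(\ref{eq:t}) gives $t=0$ there. With these settings held fixed, $\partial D/\partial(k^2)=-\frac23\sqrt\pi+O(k^2+\nu)$. Integrating from $k_0^2$ to $k^2$ yields $T$ in Eq.~(\ref{eq:new}).

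The exact cancellation is one-sided, because mirror reflection reverses $b$. Atoms of energy $E_0$ arriving from the right are transmitted with probability $\simeq\Psc^2$, which does not matter for the wall of a trap.

The nonadiabatic loss $\PNA$ is also reduced. In momentum space, it is tunneling from small $p$ to the open channel at large $p$. A WKB estimate, which is the only semiclassical step in this paper, gives $\PNA\propto ke^{-2S}$ with
\begin{equation}
S=\int_0^{p_\textrm{t}}\sqrt{1+\mu p^2-\eta p^4}\,dp ,
\end{equation}
where $p_\textrm{t}$ is the turning point. At $\mu=0$, $2S=1.75\sqrt{\Omega/E_w}$, as in Eq.~(\ref{eq:old}). At $\mu=1$, $2S\simeq\frac23(\Omega/E_w)^2$.

The main remaining imperfection is therefore photon scattering, and we now show that little of it can be removed. Keep the uniform probe, but allow any $\Delta$, any $\gamma$, and any complex control profile with a node at the origin such that $|\Oc(x)|\le G|x|$ and $|\Oc|\to\infty$ on both sides. We set $2m=1$ and take $k=\sqrt E$. Unless the barrier has a zero-energy resonance, the scattering state near it is $-2ik\chi$ to leading order in $k$. Here $\chi$ is the zero-energy solution for which $\chi_g'\to-1$ on the left, $\chi_g$ is bounded on the right, and the atom is dark far away, $\Omega\chi_g+\Oc\chi_r\to0$. The loss rate divided by the incoming flux $2k$ is
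\begin{equation}\label{eq:Pchi}
P=2\gamma k\int|\chi_e|^2dx .
\end{equation}
Since $\chi_g''=\Omega\chi_e$, the function $|\chi_e|$ shows where the wave function is bent. We use it to define the width $W$ of the barrier, assumed finite:
\begin{equation}
W^2=\frac1N\int x^2|\chi_e|\,dx,\qquad N=\int|\chi_e|\,dx .
\end{equation}
For the resonant adiabatic barrier, $\chi_e\propto(1+x^2/w^2)^{-2}$. For the wall, $\chi_e\propto e^{-x^2/2w^2}$. In both cases $W=w$ and $GW=\Omega$.

Integrating $\chi_g''=\Omega\chi_e$ gives $1\le\Omega N$. Next, $\chi_r''=\Oc^*\chi_e$ has a finite first moment, so $\chi_r$ has linear asymptotes. Darkness forces $\chi_r\to0$ on the right and $\chi_r=o(|x|)$ on the left. Hence $\chi_r(-\infty)=\int x\Oc^*\chi_e\,dx$, and $|\chi_r(-\infty)|\le GW^2N$. Darkness on the left also requires $\Omega\le G|\chi_r(-\infty)|$. Combining the three inequalities, we get $N\ge1/(GW)$.

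The last step is the argument that makes the parabolic kernel optimal in statistics \cite{Epanechnikov}. By the Cauchy--Schwarz inequality,
\begin{align}
4W^2N&=\int(5W^2-x^2)|\chi_e|\,dx\nonumber\\
&\le\int_{x^2<5W^2}(5W^2-x^2)|\chi_e|\,dx\nonumber\\
&\le\Big[\tfrac{16}{15}(\sqrt5W)^5\int|\chi_e|^2dx\Big]^{1/2}.
\end{align}
Thus $\int|\chi_e|^2dx\ge3N^2/(5\sqrt5W)$. With Eq.~(\ref{eq:Pchi}) and $E_W=1/(2mW^2)$, we obtain
\begin{equation}\label{eq:bound}
P\ge\frac{6}{5\sqrt5}\,\frac{\gamma\sqrt{EE_W}}{(GW)^2}.
\end{equation}
The coefficient is $0.537$. It should be compared with $1/\sqrt\pi=0.564$ for the wall and $5/(2\pi)=0.796$ for the resonant barrier.

\section{Experimental parameters}

For a direct comparison, we take the sodium parameters of Ref.~\cite{Jendrzejewski}: $G=2\pi\times200~\textrm{MHz}/(3~\mu\textrm{m})$, $\gamma=2\pi\times10$~MHz, and energies up to $E_\textrm{m}=2\pi\times1$~kHz. Table~\ref{tab} lists the leading-order values of the formulas above. At $w=100$~nm, the worst-case transmission drops by more than four orders of magnitude. To match it, the resonant formula would require $w\approx0.7$~nm, far below the 15~nm limit estimated in Ref.~\cite{Jendrzejewski}.

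\begin{table}[t]
\caption{\label{tab}Resonant barrier and wall at the same width and control intensity. Probabilities are maxima over $E\le E_\textrm{m}$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
$w$ & 100 nm & 40 nm\\ \hline
$\Omega/2\pi$ & 6.7 MHz & 2.7 MHz\\
$E_w/2\pi$ & 22 kHz & 138 kHz\\
$\Delta/2\pi$, wall & 2.1 GHz & 52 MHz\\
$b$, wall & $7\times10^{-4}$ & 0.027\\ \hline
$T$, resonant & $1.8\times10^{-2}$ & $2.9\times10^{-3}$\\
$T$, wall & $8\times10^{-7}$ & $3\times10^{-9}$\\ \hline
$\Psc$, resonant & $8.4\times10^{-4}$ & $1.3\times10^{-2}$\\
$\Psc$, wall & $6.0\times10^{-4}$ & $9.3\times10^{-3}$\\
Bound (\ref{eq:bound}) & $5.7\times10^{-4}$ & $8.8\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

In practice, the suppression will be limited by the stability of the settings. By Eq.~(\ref{eq:D}), errors $\delta\mu$ in $\re\mu$ and $\delta b$ in $b$ leave, at $E_0$, a fraction $\frac\pi4(\delta\mu)^2+\pi^2(\delta b)^2$ of the resonant transmission. For $\delta\mu=\delta b=0.01$, this fraction is $10^{-3}$. The control field must also change sign at the node, as it does in a standing wave or a first-order Hermite--Gauss mode.

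The table assumes an isolated $\Lambda$ system. A gigahertz detuning exceeds the excited-state hyperfine splitting of sodium, so a real design at $w=100$~nm would have to include further levels. The $^{171}$Yb lattice of Ref.~\cite{Wang}, on the other hand, already operates in the relevant regime. In our conventions, it has $\Delta=22\gamma$, $\Omega=50\gamma\epsilon$, and $E_w=0.021\gamma/\epsilon^2$, where $\epsilon$ is the ratio of the probe to the peak control amplitude. The condition $\re\mu=1$ gives $\epsilon\approx0.116$. The band calculation of Ref.~\cite{Wang}, which also contains off-resonant levels, finds a vanishing bandwidth near $\epsilon=0.125$.

\section{Outlook}

We have assumed two-photon resonance. A two-photon detuning, or uniform couplings of $\ket r$ and $\ket e$ to additional levels, would only change the coefficient functions in Eq.~(\ref{eq:ode}). It would be interesting to learn whether such couplings can produce transmission zeros of higher order. The bound (\ref{eq:bound}) applies to three-level atoms in static fields and leaves room for larger level schemes. Finally, a junction whose coupling can be reversed at fixed width may be useful for making $0$--$\pi$ Josephson circuits in ring condensates. Describing these will require adding interactions to the single-atom problem solved here.

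\appendix*
\section{Solution of Eq.~(\ref{eq:ode})}

Here we derive the transmission amplitude [Eq.~(\ref{eq:t})], the estimates used in Eqs.~(\ref{eq:a}) and (\ref{eq:D}), and the loss [Eq.~(\ref{eq:P})].

\subsection{Scattering state}\label{app:state}

The coefficient matrix of Eq.~(\ref{eq:ode}) has simple poles with nilpotent residues at $p_0=\pm k$. By Frobenius theory, $f$ has a finite limit there, and
\begin{equation}\label{eq:log}
\phi=\frac{f(p_0)}{2p_0}\ln(p-p_0)+\textrm{const}+O\big(|p-p_0|\ln|p-p_0|\big).
\end{equation}
On the real axis, we take $(f,\phi)=c_+(f_+,\phi_+)$ for $p>k$ and $(f,\phi)=c_-(f_-,\phi_-)$ for $p<k$. We make $f$ continuous by imposing $c_+f_+(k)=c_-f_-(k)\equiv f(k)$. We then define the Fourier transforms of the ground-state components as distributions:
\begin{equation}
\hat\psi_r=-i\phi,\qquad
\hat\psi_g=-(\partial_p+b)\phi+(\mu-\eta\ve)f .
\end{equation}
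Equation~(\ref{eq:e}) holds by construction. Equation~(\ref{eq:r}) holds because $f$ has no jump. Equation~(\ref{eq:g}) holds because $\ve\,\delta(p\mp k)=0$. Since $f$ and $\phi$ are integrable, $\psi_e$ and $\psi_r$ vanish as $|x|\to\infty$.

Let $Z$ be the limit of $c_+\phi_+-c_-\phi_-$ as $p\to k^+$. It is finite because the logarithms in Eq.~(\ref{eq:log}) cancel. Evaluating the Wronskian in the same limit gives $c_+c_-D=-f(k)Z$, or $Z=\pi af(k)$. The nonintegrable singularities of $\hat\psi_g$ are
\begin{equation}
\frac{f(-k)}{2k(p+k+i0)}-\frac{f(k)}{2k(p-k+i0)}-Z\delta(p-k).
\end{equation}
By the Riemann--Lebesgue lemma, they determine $\psi_g$ at large $|x|$:
\begin{equation}
\psi_g\to-\frac{Z}{2\pi}e^{ikx}+\frac{\theta(-x)}{2ik}\left[f(-k)e^{-ikx}-f(k)e^{ikx}\right].
\end{equation}
No wave arrives from the right. For unit incoming amplitude from the left, we therefore have $t=-af(k)/2=1+f(k)/(2ik)$. This gives Eq.~(\ref{eq:t}) and
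\begin{equation}\label{eq:fk}
f(k)=-\frac{2ik}{1+ika}.
\end{equation}
For $\gamma>0$, the scattering state is unique. Indeed, the continuity equation forces any solution without an incoming wave to have $\psi_e=0$ and no outgoing wave.

\subsection{Dependence on the parameters}\label{app:param}

Eliminating $\phi$ and setting $f=\sqrt\ve\,y$, we obtain $y''=Qy$ with
\begin{equation}
Q=1+\mu\ve-\eta\ve^2+b^2-\frac{2bp+1}{\ve}+\frac{3p^2}{\ve^2}.
\end{equation}
At large $p$, the solution that corresponds to $f_+$ has the standard asymptotic form \cite{Olver}
\begin{equation}
y\propto\frac1p\exp\left[-i\sqrt\eta\left(\frac{p^3}{3}-k^2p\right)+\frac{i\mu p}{2\sqrt\eta}\right]
\end{equation}
if $\eta>0$. If $\eta=0$, it behaves as $\exp(-\sqrt\mu\,p^2/2)$ times a power of $p$, or as $\exp(-\sqrt{1+b^2}\,p)$ when $\mu=0$ as well. In every case it also decays along the ray $p=se^{-i\pi/10}$, where the equation has no turning point.

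On this ray, $d^2y/ds^2=Vy$ with $V=e^{-i\pi/5}Q$. The first three terms of $V$ have phases $-\pi/5$, $\arg\mu-2\pi/5$, and $2\pi/5$, up to $O(k^2/s^2)$, so their real parts are nonnegative. The remaining terms have total modulus $2/s^2+O(k^2+|b|)$. Hence $\re V\ge\frac12$ for $s\ge4$, uniformly in $\mu$ and $\eta$.

With primes now denoting $d/ds$, it follows that $(|y|^2)''\ge|y|^2$. The maximum principle then gives $|y(s)|^2\le|y(4)|^2e^{-(s-4)}$. In particular, we may normalize $y(4)=1$.

Consider two values of $\lambda=(k^2,b,\mu,\eta)$ at a distance $d$, so that $V_1-V_2=O(d\,s^4)$. The difference $h=y_1-y_2$ vanishes at $s=4$ and obeys $-h''+V_1h=(V_2-V_1)y_2$. Multiplying by $h^*$, integrating, and taking the real part gives
\begin{equation}
\int_4^\infty\!\left(|h'|^2+\tfrac12|h|^2\right)ds\le\int_4^\infty\!|V_1-V_2||y_2||h|\,ds .
\end{equation}
Thus $h$ and $h'$ are $O(d)$ in the $L^2$ norm. Green's identity,
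\begin{equation}
y_1'(4)-y_2'(4)=-\int_4^\infty(V_1-V_2)y_1y_2\,ds ,
\end{equation}
now shows that $\partial_\lambda y'(4)=-\int_4^\infty y^2\,\partial_\lambda V\,ds$ exists and is Lipschitz continuous in $\lambda$, up to and including $\eta=0$.

The same regularity carries over to $(f_+,\phi_+)$ along any fixed bounded path in $|p|\ge1$, where Eq.~(\ref{eq:ode}) depends smoothly on $\lambda$. It carries over to $(f_-,\phi_-)$ through the symmetry $(p,b,\phi)\to(-p,-b,-\phi)$, and hence to $D$. Finally, we rescale $f_\pm$ by functions of $\mu$ alone, so that they reduce to $f_0(\pm p)$ at $k=b=\eta=0$.

\subsection{Approach to the singular points}\label{app:axis}

Fix a real $p_0$ with $|p_0|\le1$, and descend vertically from $p_1=p_0+i$ to $p_0$. Integrating Eq.~(\ref{eq:ode}) twice, we find that $g=e^{-bp}f$ obeys the Volterra equation
\begin{multline}
g(p)=g(p_1)+\phi(p_1)\int_{p_1}^pe^{b(p_1-2z)}\ve(z)\,dz\\
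+\int_{p_1}^pK(p,q)\,g(q)\,dq ,
\end{multline}
with kernel
\begin{equation}
K=\left[1+\mu\ve(q)-\eta\ve^2(q)\right]\int_q^pe^{2b(q-z)}\frac{\ve(z)}{\ve(q)}\,dz .
\end{equation}
Because $|\ve|$ decreases on the way down, $|\ve(z)/\ve(q)|\le1$, and $K$ is bounded.

We now compare this ratio with its value $z^2/q^2$ at $k=0$. The path from $q$ to $p$ has length at most $|q|$. If $|q|\le2k$, the two ratios differ by at most 2. If $|q|\ge2k$, they differ by
\begin{equation}
\left|\frac{k^2(z^2-q^2)}{q^2(q^2-k^2)}\right|\le\frac{8k^2}{3|q|^2}.
\end{equation}
In either case, the integral of the difference is at most $4k$. The kernel therefore lies within $O(k+|b|+\eta)$ of its limit. So do the data at $p_1$, by Appendix~\ref{app:param}. Gr\"onwall's inequality then gives
\begin{equation}\label{eq:unif}
f_\pm(p_0)=f_0(\pm p_0)+O(k+|b|+\eta),
\end{equation}
uniformly in $p_0$. In particular, $f_\pm(k)=1+O(k+|b|+\eta)$.

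\subsection{Loss}\label{app:loss}

The continuity equation, Parseval's identity, and Eq.~(\ref{eq:fk}) give
\begin{equation}\label{eq:Pint}
P=\frac{2k\,\im\mu}{\pi|1+ika|^2}\int_{-\infty}^\infty\left|\frac{f(p)}{f(k)}\right|^2dp .
\end{equation}
For $|p|\le1$, we use Eq.~(\ref{eq:unif}). For the tails, we use the identity
\begin{equation}\label{eq:flux}
\frac{d}{dp}\im(f^*\phi)=\im\mu\,|f|^2 ,
\end{equation}
which follows from Eq.~(\ref{eq:ode}) on the real axis. It shows that $\im\mu$ times the integral of $|f_\pm|^2$ over $\pm p>1$ equals $J_\pm=\mp\im(f_\pm^*\phi_\pm)|_{p=\pm1}$.

Let $J_\pm^0\ge0$ be the value of $J_\pm$ at $\gamma=0$. It vanishes for $\eta=0$, since the solutions can then be chosen real. By Appendix~\ref{app:param}, the derivative of $J_\pm$ with respect to $\im\mu$ is Lipschitz continuous. Therefore,
\begin{equation}
J_\pm=J_\pm^0+\im\mu\left[\int_1^\infty|f_0|^2dp+O(k^2+|b|+\eta)\right].
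\end{equation}
Up to a relative error $O(k+|b|+\eta)$, Eq.~(\ref{eq:Pint}) becomes
\begin{equation}
P=\frac{2k}{\pi}\left(2\,\im\mu\int_0^\infty|f_0|^2dp+J_+^0+J_-^0\right).
\end{equation}
The last two terms give $\PNA$. For the first, we apply Eq.~(\ref{eq:flux}) to $f_0$ and use Eq.~(\ref{eq:f0}), which gives $\im\mu\int_0^\infty|f_0|^2dp=-\frac\pi2\im a_0$. This establishes Eq.~(\ref{eq:P}).

\end{document}
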